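\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\db}{\bar\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\begin{document}

\title[The supersymmetric index at all scales]{The new supersymmetric index of a Fourier--Laplace transform at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Sabbah, the new supersymmetric index of the Fourier--Laplace transform of a polarized variation of Hodge structure tends to a spectrum when the scale $\tau$ tends to $0$ or to $\infty$. We compute the index at every scale, up to an error $O(1/T)$, where $T$ is the logarithmic distance from $1/|\tau|$ to the mutual distances of the singular points. The answer involves the curvature and the holonomy of the Hodge bundles. The constants depend only on the length of the Hodge filtration. At both ends we find the best constant for the quadratic mean of the error.
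\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a polarized complex variation of Hodge structure on $\CC\smallsetminus\Sigma$, with $\Sigma$ finite. The fibre $\widehat{\mathcal T}_\tau$ of its Fourier--Laplace transform at $\tau\in\CC^*$ carries a selfadjoint endomorphism $Q$, the new supersymmetric index of \cite{CFIV}. Let $\lambda_1(\tau)\ge\dots\ge\lambda_\mu(\tau)$ be its eigenvalues. Confirming a conjecture of Hertling, Sabbah \cite[Th.~7.1]{S2} proved that
\begin{equation}\label{sabbah}\tag{$*$}
\lim_{\tau\to0}\lambda_i(\tau)=\alpha_i,\qquad\lim_{\tau\to\infty}\lambda_i(\tau)=\beta_i,
\end{equation}
where the $\alpha_i$ and the $\beta_i$ are the roots, in decreasing order, of the spectral polynomials $\mathrm{SP}^\infty$ and $\mathrm{SP}^0$ of $\widehat{\mathcal T}_1$.

This article extends \eqref{sabbah} in three directions. We number the Hodge bundles $E^p=\gr_F^pV$ so that they vanish unless $0\le p\le\ell$. We enlarge $\Sigma$, if needed, so that it has at least two points, and we set
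\[
L=\ell+1,\qquad T=T(\tau)=\min_{c\ne c'\in\Sigma}\Bigl|\log\frac{|\tau|\,|c-c'|}L\Bigr|.
\]
None of the constants below depends on the rank of $V$, on its monodromy, or on the number or position of its singular points.

\begin{enumerate}
\item \emph{Intermediate scales.} When $T$ is large, $\Sigma$ falls into clusters which are small and far apart compared with $1/|\tau|$. The two limits in \eqref{sabbah} are the extreme cases, in which there is a single cluster or each cluster is a point. Our main result (Theorem~\ref{main}) treats all cases. Surround each cluster with a disc of radius $1/|\tau|$. Then, up to $C(\ell)/T$, the eigenvalues of $Q$ in $(p-1,p)$ are given by the holonomy of $E^p$ along the boundary circles. The others are near integers, with multiplicities given by a Gauss--Bonnet formula on the discs. The order $1/T$ is optimal.

\item \emph{Uniformity.} Between two consecutive zeros of $T$, each $\lambda_i$ stays within
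\[
K\,\frac{L\log(2L)}{1+T}
\]
of a constant, where $K$ is absolute (Theorem~\ref{stairs}). The same holds on the two unbounded intervals, where the constants are $\alpha_i$ and $\beta_i$. Thus \eqref{sabbah} is uniform over all variations of given length.

\item \emph{The best constant.} Set $\kappa_m=\sqrt{m(m+2)/12}$. For small $|\tau|$ we have
\[
\Bigl(\frac1\mu\sum_i(\lambda_i(\tau)-\alpha_i)^2\Bigr)^{1/2}\le\frac{\kappa_{\ell+1}}{T-C(\ell)}.
\]
For large $|\tau|$ and $\ell\ge1$, the same holds with $\beta_i$ and $\kappa_\ell$. Both constants are optimal for each $\ell$ (Theorem~\ref{sharp}). The first one is attained by the mirror of $\mathbb P^{\ell+1}$.
\end{enumerate}

By (3), the factor $L\log(2L)$ in (2) cannot be replaced with $o(L)$. We do not know whether the logarithm is needed. We use \eqref{sabbah} to identify the two extreme values and do not reprove it.

\begin{remark*}
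The case of a regular singular twistor structure goes back to Hertling \cite{He}; see also \cite{HS}. Mochizuki \cite{M1} treats a fixed variation of twistor structure on a base of any dimension, and approximates the eigenvalues of $Q$ up to $O(\sum|\log|z_i||^{-\delta})$ for some $\delta>0$, with constants depending on that variation. Our method is different. It rests on the description of $Q$ as the compression of a grading to harmonic forms, an idea of \cite{CFIV}. Asymptotically harmonic forms are used for the Nahm transform in \cite{Sz}. Appendix~\ref{appA} is a rank-free form of Simpson's estimate \cite{Si}. The constant $\kappa_m$ comes from Ness's inequality \cite{Ne}, as do the sharp bounds for nilpotent Higgs fields in \cite{Li}; see also \cite{SS}.
\end{remark*}

\subsubsection*{Notation}
The letter $K$ denotes absolute constants, and $C$ denotes constants depending only on $\ell$. Both may change from line to line, and $a\lesssim b$ means $a\le Cb$. Endomorphisms carry the operator norm unless otherwise stated. We write $d(x)$ for the distance from $x$ to $\Sigma$, and we assume $\mu>0$.

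\section{A review on harmonic forms and the index}

\subsection{The rescaling flow}
Put $\tau=e^\zeta$ and $s=\log|\tau|$. The Fourier--Laplace transform gives a harmonic bundle on the $\zeta$-plane, with Chern connection $D$ and Higgs field $-U\,d\zeta$. The integrability equations \cite[\S2.1, \S4.2, App.~B]{S2} read
\begin{equation}\label{flow}
D_{\bar\zeta}U=0,\quad D_\zeta U=U+[Q,U],\quad D_\zeta Q=D_{\bar\zeta}Q=[D_{\bar\zeta},D_\zeta]=[U,U^\dagger].
\end{equation}
We call a holomorphic section $v$ \emph{homogeneous} if $D_\zeta v=Qv$. Such sections trivialize the bundle, they are preserved by $X=U/\tau$, and their inner products depend only on $s$. We may therefore take $\tau>0$. In a parallel orthonormal frame along the real axis, with a prime for $d/ds$, we have
\[
Q'=2[U,U^\dagger],\qquad U'=U+[Q,U],\qquad v'=Qv.
\]

\subsection{Harmonic forms}
Give $E=\bigoplus E^p$ its Hodge metric. Let $\partial,\db$ be the components of the Chern connection $\nabla$ in the coordinate $x$, and let $\Theta\,dx$ be the Higgs field. Then $[\db,\partial]=[\Theta,\Theta^\dagger]$ and $\Theta^L=0$, so Lemma~\ref{schwarz} gives $\|\Theta\|\le L/d$. Set
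\[
A=\Theta-\tau,\qquad D''=A\,dx+\db\,d\bar x,\qquad D'=\partial\,dx+A^\dagger d\bar x.
\]
For $\psi=a\,dx+b\,d\bar x$, let $\|\psi\|^2=\int(|a|^2+|b|^2)$. Let $H_\tau$ be the space of $L^2$ one-forms on $\CC\smallsetminus\Sigma$ killed by $D''$ and $D'$, that is, satisfying $\db a=Ab$ and $\partial b=A^\dagger a$. Let $\Pi$ be the orthogonal projection onto $H_\tau$.

\begin{theorem}[{\cite[\S3 and erratum]{S1}; see also \cite[Chap.~18]{M2}}]\label{hodge}
Let $\mathsf M$ be the filtered minimal extension of $V$. The Higgs fibre of $\widehat{\mathcal T}_\tau$, which is the cokernel of $A\,dx:\gr_F\mathsf M\to\gr_F\mathsf M\,dx$, is the first cohomology of the $L^2$ complex of $D''$, for a metric of Poincar\'e type at the punctures. This identification comes from natural quasi-isomorphisms of complexes of sheaves, which extend the inclusion of holomorphic forms. Each class has a unique representative in $H_\tau$. The metric given by the polarization is, up to a universal factor, the $L^2$ metric of $H_\tau$.
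\end{theorem}

Here $X$ is induced by multiplication by $x$ \cite[\S5.5]{S2}. The cohomology sheaves are supported on $\Sigma$, so a class is determined by its germs along $\Sigma$. Away from $\Sigma$, any $\psi\in H_\tau$ equals $D''(A^{-1}a)$. Hence, if $f$ is Lipschitz, compactly supported and holomorphic near $\Sigma$,
\begin{equation}\label{calc}
f(X)\psi=\Pi\bigl(f\psi+(\db f)A^{-1}a\,d\bar x\bigr).
\end{equation}
Indeed, the form in parentheses is $L^2$ and closed, and equals $f\psi$ near $\Sigma$.

\begin{lemma}\label{basic}
Let $P$ act by $p$ on $E^pdx$ and by $p-1$ on $E^pd\bar x$. Let $\psi\in H_\tau$, and let $u,v$ be smooth sections of $E$ with compact support.
\begin{enumerate}
\item $Q=\Pi P\Pi$. In particular $-1\le\lambda_i\le\ell$.
\item $\|\one_{\tau d\ge\rho}\psi\|^2\le2^{2L+1-\rho}\|\psi\|^2$ for $\rho\ge0$, and $X=\Pi x\Pi$.
\item The forms $D''u+D'v$ are dense in $H_\tau^\perp$, we have $D''u\perp D'v$, and
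\[
\|D''u\|^2=\|D'u\|^2\ge\tfrac12\bigl(\|\partial u\|^2+\|\db u\|^2\bigr)+(\tau/L)^2\|u\|^2.
\]
\item $\|(1-\Pi)f\psi\|\le(L/\tau)\,\bigl\||df|\,\psi\bigr\|$ for any Lipschitz function $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite[\S4.2]{S2}, the class of $\tau^pm\,dx$ is homogeneous for $m\in\gr^p_F\mathsf M$. The grading $P$ extends to the whole complex, and $\tau^P$ conjugates the differential at $\tau=1$ into the one at $\tau$. So homogeneous sections are the classes of $(\tau/\tau_0)^P\psi$, with $\psi\in H_{\tau_0}$. The norm of such a class is at most $\|(\tau/\tau_0)^P\psi\|$, with equality at $\tau_0$. Differentiating at $\tau_0$ gives $\ip{Q\psi}\psi=\ip{P\psi}\psi$.

(2) We have $\|A^{-1}\|\le2/\tau$ where $\tau d\ge2L$. For $\rho\ge2L$, let $f$ be $\tau d-\rho$ truncated to $[0,1]$. Cutting off at infinity and passing to the limit in \eqref{calc}, we get
\[
\int f|\psi|^2\le\frac2\tau\int|\db f||a||b|\le\frac12\int_{\tau d\ge\rho}|\psi|^2.
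\]
Iteration gives the decay. The formula for $X$ follows by applying \eqref{calc} to cutoffs of $x$.

(3) Density follows from elliptic regularity. Integration by parts, with $[\db,A]=0$ and $[\db,\partial]=[A,A^\dagger]$, gives the orthogonality and the equality of norms. Let $P_0$ act by $p-\ell/2$ on $E^p$. Then $\tau=[A,P_0]-A$, so $\tau|u|\le\frac L2(|Au|+|A^\dagger u|)$ pointwise. Averaging $\|D''u\|^2$ and $\|D'u\|^2$ gives the inequality.

(4) We have $\ip{f\psi}{D''u+D'v}=-\ip{(\partial f)b}u-\ip{(\db f)a}v$. Apply (3).
\end{proof}

\section{Clusters of singular points}

The numbers $\log(L/|c-c'|)$ cut the $s$-line into intervals $(s_-,s_+)$, which we call \emph{steps}. On a step we put $T_\pm=|s-s_\pm|$, so that $T=\min(T_-,T_+)$. Assume $T\ge4$. Each distance $|c-c'|$ is either at most $\delta=Le^{-s_+}$ or at least $\Delta=Le^{-s_-}$, and $\Delta\ge e^8\delta$. So ``$|c-c'|\le\delta$'' is an equivalence relation on $\Sigma$. Its classes are the \emph{clusters}.

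Choose a point $c_j$ in each cluster. Let $g$ be the germ along $\Sigma$ equal to $x-c_j$ near the $j$th cluster, and set
\[
W=\tau g(X),\qquad Z=[U,U^\dagger]-[W,W^\dagger].
\]
Then $W$ is holomorphic in $\zeta$, and $W'=W+[Q,W]$.

\begin{lemma}\label{cluster}
Assume $T\ge4$.
\begin{enumerate}
\item $\|W^m\|\le2(3L)^me^{-(m-L)T_+}$ for $m>L$. On the last step, $W^L=0$.
\item $\|Z\|\le Ke^{-\tau\Delta/50}\le Ke^{-T_-}$. On the first step, $Z=0$.
\item If $T\ge8$, then $\|W\|\le KL/T$ and $\|Q'\|\le KL^2/T^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we dilate $x$ so that $\tau=1$. Let $\chi$ be $1$ on $[0,2]$, $0$ on $[3,\infty)$ and affine in between. For $\rho>0$ with $\delta\le\rho\le\Delta/8$, put
\[
f_m=\sum_j(x-c_j)^m\chi(|x-c_j|/\rho).
\]
The terms have disjoint supports, and $d\ge\rho$ on the support of $\db f_m$.

(1) If $\rho\le L$, then $\|A^{-1}\|\le L(L/\rho)^\ell$ where $d\ge\rho$. So \eqref{calc} gives
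\[
\|W^m\psi\|\le2(3L)^m(\rho/L)^{m-L}\|\one_{d\le3\rho}\psi\|.
\]
Take $\rho=\delta=Le^{-T_+}$, or let $\rho\to0$ on the last step.

(2) On the first step $U-W$ is scalar. Otherwise take $\rho=\Delta/8\ge6L$, $f=f_1$ and $\eta=2^{-\rho/4}$. By Lemma~\ref{basic}(2), $\|\one_{d\ge\rho}\Pi\|\le\eta$. Hence $\|W-\Pi f\Pi\|\le8\eta$, while $\|\Pi f\Pi\|\le3\rho$. With $Y_f=(1-\Pi)f\Pi$ we have
\[
[\Pi f\Pi,\Pi\bar f\Pi]=Y_f^\dagger Y_f-Y_{\bar f}^\dagger Y_{\bar f},
\]
and likewise for $x$. Now $|df|\le4$, and $x-f$ is locally constant where $d<\rho$. By Lemma~\ref{basic}(4), $\|Y_x\|,\|Y_f\|\le4L$ and $\|Y_x-Y_f\|\le5L\eta$, and the same holds for the conjugate functions. Thus $\|Z\|\le K(L^2+\rho)\eta\le Ke^{-\Delta/50}$.

(3) Apply Lemma~\ref{schwarz} to $W$, with $m=2L$, on the disc $|\zeta-s|\le T/2$. There $\|Z\|\le Ke^{-T/2}$ and $\|W^{2L}\|^{1/2L}\le6Le^{-T/4}$. Finally, $Q'=2[W,W^\dagger]+2Z$.
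\end{proof}

\section{The index along a step}

\begin{theorem}\label{stairs}
For each step there are real numbers $\sigma_1\ge\dots\ge\sigma_\mu$ such that, throughout that step,
\[
\max_i|\lambda_i(\tau)-\sigma_i|\le K\,\frac{L\log(2L)}{1+T(\tau)}.
\]
One can take $\sigma=\alpha$ on the first step and $\sigma=\beta$ on the last one.
\end{theorem}

\begin{proof}
On a bounded step, let $\sigma$ be the value of $\lambda$ at the midpoint. By Lemma~\ref{basic}(1) we may assume $T\ge16$. Let $J=[s-T/2,s+T/2]$. For $b=KL/T$, with $K$ large enough, we have on $J$
\[
\|W\|\le b,\qquad\|Z\|\le b/T,\qquad\|Q'\|\le4b^2.
\]
It suffices to bound the oscillation of $\lambda_i$ on $J$ by $Kb\log(2L)$. Indeed, one then moves towards the midpoint, or towards the infinite end, through such intervals with $T$ growing by a factor $3/2$. One sums the geometric series and uses \eqref{sabbah}.

For an interval $I\subset J$ of length $\eta$, let $e^{\eta\lambda_i(I)}$ be the singular values of the flow of $v'=Qv$ across $I$.

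\subsubsection*{Step 1}
We claim that $|\lambda_i(I)-\lambda_i|\le8b^2\eta$ on $I$. Indeed,
\[
(\log|v|)''\ge\ip{Q'v}v/|v|^2\ge-4b^2.
\]
Apply this forwards to the span of the first $i$ eigenvectors of $Q$ at the left end of $I$, and backwards to the span of the last $\mu-i+1$ at the right end. The claim follows by min-max.

\subsubsection*{Step 2}
We claim that $|\lambda_i(I')-\lambda_i(I)|\le3b$ if $I'$ is a half of $I$. Translate $\zeta=t+i\varphi$ so that $I$ is $|t|\le\eta/2$. Choose a basis of homogeneous sections $v_i$ which is orthogonal on both boundary lines, with $|v_i|=e^{\lambda_i(I)t}$ there. For a unit vector $c\in\CC^\mu$ and $\xi\in\CC$, put
\[
w(\zeta,\xi)=e^{\xi W}\sum_ic_ie^{-\lambda_i(I)\zeta}v_i,\qquad u=\log|w|^2.
\]
By \eqref{flow},
\[
\partial_\zeta\partial_{\bar\zeta}u\ge\frac{|W^\dagger w|^2-|Ww|^2}{|w|^2}-\frac bT,\qquad
\partial_\xi\partial_{\bar\xi}u=\frac{|Ww|^2}{|w|^2}-\frac{|\ip w{W^\dagger w}|^2}{|w|^4}.
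\]
The sum is at least $-b/T$. The square root of a positive harmonic function is superharmonic, so
\[
u-2b\sqrt{|\xi|^2+\eta^2-2t^2}-\frac{2b}T\Bigl(\frac{\eta^2}4-t^2\Bigr)
\]
is subharmonic on the slab $|t|\le\eta/2$ of $\CC^2$. It is bounded above, and nonpositive on the boundary. Hence it is nonpositive, and $|\sum c_iv_i(0)|\le e^{3b\eta/2}$. The same argument for the dual basis of the dual bundle gives $|\sum c_iv_i(0)|\ge e^{-3b\eta/2}$. This proves the claim.

\subsubsection*{Step 3}
Halve $J$ $n$ times, where $L\le2^n<2L$. At each point of $J$ we obtain $|\lambda_i-\lambda_i(J)|\le3bn+8b^2T/L\le Kb\log(2L)$.
\end{proof}

\section{The new supersymmetric index and the cluster spectrum}

Assume $T\ge4+\log L$. Let $\mathbb D_\tau$ be the union of the closed discs of radius $1/|\tau|$ centred at the $c_j$, and let $\varphi$ be the polar angle on each of them. The selfadjoint operator $\mm=-i\nabla_{\partial_\varphi}$ on $L^2(\partial\mathbb D_\tau,E)$ preserves each $E^p$, and its spectrum is $\ZZ$-periodic. We call its eigenvalues $m\in(0,1]$ on $E^p$ the \emph{exponents} of $E^p$. The numbers $e^{-2\pi im}$ are the eigenvalues of the holonomy of $E^p$ along the boundary circles.

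\begin{definition}[Cluster spectrum]
Let $\omega(t)=\min(1,\max(0,t))$. For $p\in\ZZ$ and $0<a<1$, set
\begin{gather*}
\eta_p(a)=\sum_{m\text{ exponent of }E^p}(\one_{m<a}+m-1),\\
N_\tau(p-a)=\sum_i\omega(\beta_i-p+1)+\int_{\mathbb D_\tau}c_1(E^p)+\eta_p(a),
\end{gather*}
where $c_1(E^p)$ is the Chern form of the Hodge metric.
\end{definition}

The integral converges, by Lemma~\ref{schwarz} applied in the coordinate $\log(x-c)$ near each $c\in\Sigma$.

\begin{theorem}\label{main}
There is a constant $C=C(\ell)$ with the following property. Assume $T(\tau)>2C$ and put $\epsilon=C/T(\tau)$. Then, for each real $\gamma$ at distance at least $\epsilon$ from $\ZZ$, the number $N_\tau(\gamma)$ is an integer and
\[
\#\{i\mid\lambda_i(\tau)>\gamma+\epsilon\}\le N_\tau(\gamma)\le\#\{i\mid\lambda_i(\tau)>\gamma-\epsilon\}.
\]
In particular, $\lambda_i(\tau)$ is within $3\epsilon$ of the supremum of those such $\gamma$ for which $N_\tau(\gamma)\ge i$.
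\end{theorem}

\begin{example}
Let $V$ be unitary of rank one and of type $(0,0)$, with a holomorphic section of norm $\prod|x-c|^{a_c}$, where $0<a_c<1$. The $\beta_i$ are the $-a_c$. Consider a cluster of $n$ points whose exponents $a_c$ have sum $a\notin\ZZ$. Up to $K/T$, it contributes the eigenvalue $0$ with multiplicity $n-1-\lfloor a\rfloor$, the eigenvalue $\lfloor a\rfloor-a$ once, and the eigenvalue $-1$ with multiplicity $\lfloor a\rfloor$.
\end{example}

\begin{remark}
Take two points with $a_c=1/2$. On the first step $N_\tau$ jumps only at $0$ and $-1$. By \S\ref{optimal} with $L=1$, the distance of the $\lambda_i$ to these values is not $o(1/T)$. So the order of $\epsilon$ cannot be improved.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We normalize $\tau=1$, write $\mathbb D=\mathbb D_1$, and take $T$ large in terms of $\ell$. There are five steps.

\subsubsection*{Step 1: the equations on the annuli}
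Write $x-c_j=e^\xi$, with $\xi=y+i\varphi$. The discs $y\le3T/4$ are disjoint, and we treat them all at once by summing norms over $j$. On $|y|\le3T/4$, Lemma~\ref{schwarz} in the coordinate $\xi$ gives $\|e^\xi\Theta\|\lesssim1/T$, so the curvature in this coordinate is $O(T^{-2})$. It follows that $\|\Theta\|\le1/2$ outside $\mathbb D$.

Trivialize $E$ on these annuli by radial parallel transport from $y=0$. Then $-i\nabla_{\partial_\varphi}=\mm+O(1/T)$. On forms $\psi=\psi_1d\xi+\psi_2d\bar\xi$, the operator $\cD=(D'',D')$ is, up to constant factors,
\[
\cD=\partial_y-B-R+M,\qquad B=\begin{pmatrix}\mm&0\\0&-\mm\end{pmatrix},\quad M=2\begin{pmatrix}0&e^\xi\\e^{\bar\xi}&0\end{pmatrix},\quad\|R\|\lesssim\frac1T.
\]
Here $M$ consists of the terms containing $\tau$. It and $\cD_0=\cD-M$ make sense on all of $\CC\smallsetminus\Sigma$. The grading $P$ commutes with $\cD_0$, and $P-\mm$ commutes with $M$.

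Put $w=1+|y|$. By Lemma~\ref{basic}(3) and Hardy's inequality along the rays, any $L^2$ form $\psi$ satisfies
\begin{equation}\label{test}
\|(1-\Pi)\psi\|\lesssim\sup_u|\ip{\cD\psi}u|.
\end{equation}
Here $u$ runs over the pairs of smooth compactly supported sections such that
\[
\int_\CC(|u|^2+|\nabla u|^2)+\int_{y\le3T/4}w^{-2}|u|^2\,dy\,d\varphi\le1.
\]
We also use the identity
\begin{equation}\label{energy}
\|\partial_yf\|^2+\|Bf\|^2=\|(\partial_y-B)f\|^2+\ip{Bf(0)}{f(0)}
\end{equation}
on the half-cylinder $y\le0$, and the same identity without boundary term on the whole cylinder. Let $\chi(y)$ be $1$ for $|y|\le T/4$, $0$ for $|y|\ge T/2$ and affine in between. We extend it by zero.

\subsubsection*{Step 2: an approximate symmetry}
Set $\cK=P-\chi\mm$. We claim that
\begin{equation}\label{symmetry}
\|\cK\psi-Q\psi\|\lesssim\|\psi\|/T\qquad(\psi\in H_1).
\end{equation}
Let $\|\psi\|=1$. Let $\tilde w$ be a function of bounded slope, equal to $w$ for $|y|\le T/2$ and to $0$ for $|y|\ge3T/4$. By Lemma~\ref{basic}(2), $\|\tilde wM\psi\|\lesssim1$. So \eqref{energy}, applied to $\tilde w\psi$, gives $\|\tilde w\mm\psi\|\lesssim1$. Now
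\[
\cD\cK\psi=-(\partial_y\chi)\mm\psi+\chi R\mm\psi-\chi\mm R\psi+(1-\chi)[M,P]\psi.
\]
Pair this with $u$ as in \eqref{test}. The first two terms give $O(1/T)$ by the bound just obtained. So does the third, after moving $\mm$ onto $u$. The last term gives $O(Te^{-T/4})$ on $y\le-T/4$. On the rest of its support $d\ge e^{T/4}/2$, and Lemma~\ref{basic}(2) applies. Hence $\|(1-\Pi)\cK\psi\|\lesssim1/T$.

The matrix $G=\operatorname{diag}(1,-1)$ anticommutes with $M$. So, for $\psi,\tilde\psi\in H_1$,
\[
\partial_y\ip{G\psi(y)}{\tilde\psi(y)}=2\ip{\mm\psi(y)}{\tilde\psi(y)}+O(1/T)\,\|\psi(y)\|\,\|\tilde\psi(y)\|.
\]
Integrating against $\chi$ gives $\|\Pi\chi\mm\Pi\|\lesssim1/T$. Since $Q=\Pi P\Pi$, this proves \eqref{symmetry}.

\subsubsection*{Step 3: approximate eigenforms}
Choose $\varepsilon\in[C_0/T,2C_0/T]$ such that $\pm\varepsilon$ are not eigenvalues of $\mm$. The constant $C_0\ge1$ is fixed at the end of this step, and the implicit constants until then do not depend on it. We write $\{B<\varepsilon\}$, and so on, for spectral subspaces.

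\emph{Inner forms.} Let $I_k$ be the space of $L^2$ forms on $\mathbb D$ with $\cD_0\psi=0$, $P\psi=k\psi$ and boundary value in $\{B<\varepsilon\}$. These forms are smooth up to $\partial\mathbb D$, and we extend them by zero. Let $\psi\in\bigoplus I_k$ have norm one, and put $f=\chi\psi$ on $y\le0$. Then $\|(\partial_y-B)f\|\lesssim1/T$ and $\|f(y)\|^2\le2\|\partial_yf\|$. The component $f_+$ of $f$ in $\{B>\varepsilon\}$ vanishes at $y=0$. Applying \eqref{energy} to $f$ and to $f_+$, we get
\begin{equation}\label{inner}
\|\partial_yf\|+\|Bf\|\lesssim\varepsilon,\qquad\sup_y\|f(y)\|^2\lesssim\varepsilon,\qquad\|f_+\|\lesssim\frac1{T\varepsilon}.
\end{equation}
In particular $\|(\cK-P)\psi\|\lesssim\varepsilon$ and $\|wM\psi\|\lesssim\sqrt\varepsilon$. Cutting $\psi$ off on $-1\le y\le0$ and using \eqref{test}, we find $\|(1-\Pi)\psi\|\lesssim\sqrt\varepsilon$.

\emph{Outer forms.} Let $\nu$ be the total number of exponents in $(\varepsilon,1-\varepsilon)$, and choose corresponding orthonormal eigensections. If $\mathsf e$ is one of them, with values in $E^p$ and exponent $m$, put
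\[
\psi_{\mathsf e}=e^y\bigl(\mathrm K_{1-m}(2e^y)\,\mathsf e,\ \mathrm K_m(2e^y)\,e^{-i\varphi}\mathsf e\bigr)
\]
on the whole cylinder, where $\mathrm K_m$ is the modified Bessel function. The relations $t\mathrm K_m'=-m\mathrm K_m-t\mathrm K_{m-1}$ and $\mathrm K_{-m}=\mathrm K_m$ give $(\partial_y-B+M)\psi_{\mathsf e}=0$. Moreover $(P-\mm)\psi_{\mathsf e}=(p-m)\psi_{\mathsf e}$. These forms decay exponentially at both ends, take values in $\{B>\varepsilon\}$, and are orthogonal for each $y$.

Let $\psi$ be a unit vector in their span. Since $\mathrm K_0\le\mathrm K_m\le\mathrm K_1$, we have $\|wM\psi\|\lesssim1$. Then \eqref{energy} gives $\varepsilon\|w\psi\|\le\|w\mm\psi\|\lesssim1$. With \eqref{test} we deduce
\[
\|(1-\chi)\psi\|+\|(1-\Pi)\chi\psi\|\lesssim\frac1{T\varepsilon},\qquad\|(\cK-P+\mm)\chi\psi\|\lesssim\frac1T.
\]

Let $\cM$ be the abstract orthogonal sum of the $I_k$ and of the lines $\CC\psi_{\mathsf e}$. Let $S$ act on it by $k$ on $I_k$ and by $p-m$ on $\psi_{\mathsf e}$. Define $\iota:\cM\to L^2$ as extension by zero on inner forms and as multiplication by $\chi$ on outer forms. By the last bound in \eqref{inner}, the two images are orthogonal up to $O(1/(T\varepsilon))$. Hence
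\[
\|\Pi\iota\psi\|\ge\bigl(1-C\sqrt\varepsilon-C/(T\varepsilon)\bigr)\|\psi\|,\qquad\|\cK\iota-\iota S\|\lesssim\varepsilon.
\]
Fix $C_0$ large, and then take $T$ large. The operator $\cK$ is symmetric and differentiates only along circles. So \eqref{symmetry} shows that $Y=\Pi\iota:\cM\to H_1$ satisfies
\begin{equation}\label{residual}
\|Y\psi\|\ge\tfrac12\|\psi\|,\qquad\|QY-YS\|\lesssim1/T.
\end{equation}

\subsubsection*{Step 4: $Y$ is onto}
We use the following results of \cite[Introduction]{BB}. Let a Dirac type operator on a complete manifold be Fredholm, and cut the manifold along a compact hypersurface. Then each piece is Fredholm for a spectral boundary condition, or for such a condition enlarged by finitely many eigensections. The enlargement raises the index by its dimension. For orthogonally complementary conditions, the indices of the pieces add up to the original index.

Give $\CC\smallsetminus\Sigma$ a complete conformal metric which is of Poincar\'e type near $\Sigma$ and Euclidean outside a small neighbourhood of $\Sigma$. By Lemma~\ref{basic}(3) and Hardy's inequality, $\cD^*$ is bounded below. So $\cD$ is Fredholm of index $\mu$. On $\mathbb D$ the term $M$ is bounded and tends to zero at the punctures, so it does not affect indices. Let $n_k$ be the index on $\mathbb D$ of the part of $\cD_0$ of degree $k$, for the condition $\{B<\varepsilon\}$. Then $n_k\le\dim I_k$, and the index of $\cD$ on $\mathbb D$ for the condition
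\[
\psi_1\in\{\mm<\varepsilon\},\qquad\psi_2\in\{\mm>\varepsilon-1\}
\]
is $\sum n_k+\nu$.

Let $a\,dx+b\,d\bar x$ be an $L^2$ solution outside $\mathbb D$ satisfying the complementary condition. Then
\[
\operatorname{Re}\partial_x\ip ba=\operatorname{Re}\bigl(\ip{A^\dagger a}a+\ip b{Ab}\bigr)\le-\tfrac12(|a|^2+|b|^2).
\]
The integral of $\partial_x\ip ba$ is a multiple of the boundary term $\ip{e^{i\varphi}\psi_2}{\psi_1}$. This term vanishes, because $e^{i\varphi}\psi_2\in\{\mm<\varepsilon\}$ and $\psi_1\in\{\mm>\varepsilon\}$. So the solution is zero, and the exterior index is nonpositive. Therefore
\[
\mu\le\sum n_k+\nu\le\dim\cM\le\mu.
\]
Thus $Y$ is bijective and $\dim I_k=n_k$.

We now argue as in \cite{BDK}. By polar decomposition, identify $\cM$ with $H_1$ isometrically so that $Y$ is selfadjoint and $Y\ge1/2$. Then $(Q-S)Y+Y(Q-S)$ is the sum of $QY-YS$ and its adjoint. Evaluating on an extremal eigenvector of $Q-S$ and using \eqref{residual}, we get $\|Q-S\|\lesssim1/T$. So the ordered eigenvalues $\sigma_i$ of $S$ satisfy
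\begin{equation}\label{match}
|\lambda_i-\sigma_i|\lesssim1/T.
\end{equation}

\subsubsection*{Step 5: the multiplicities}
Repeat the construction at a very large scale $\tilde\tau$ in the last step, and mark the resulting objects with a tilde. Let $\Omega$ be the closure of $\mathbb D\smallsetminus\mathbb D_{\tilde\tau}$. Then $n_k-\tilde n_k$ is an index on the compact surface $\Omega$, so we may delete $\Theta$ to compute it. What remains is $\db$ on $E^kdx$ and $\partial$ on $E^{k+1}d\bar x$.

For the first operator, make the connection flat near $\partial\Omega$ without changing it on $\partial\Omega$. The boundary conditions then extend $E^k$ to a bundle $\mathcal E$ on a union of spheres. Its generators have norm $|x-c_j|^{\one_{m<\varepsilon}+m-1}$ at infinity and $|x-c|^{\one_{\tilde m<\tilde\varepsilon}+\tilde m-1}$ at $c\in\Sigma$. The index is the Euler characteristic of $\mathcal E\otimes\Omega^1_{\mathbb P^1}(\infty)$, namely
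\[
\deg\mathcal E=\int_\Omega c_1(E^k)+\eta_k(\varepsilon)-\tilde\eta_k(\tilde\varepsilon).
\]
Complex conjugation changes the signs of $c_1$ and $\mm$. So the second operator has index
\[
-\int_\Omega c_1(E^{k+1})-\eta_{k+1}(1-\varepsilon)+\tilde\eta_{k+1}(1-\tilde\varepsilon).
\]
The number of $\sigma_i\ge p$ is $r_p=\sum_{k\ge p}n_k+\sum_{q>p}(\eta_q(1-\varepsilon)-\eta_q(\varepsilon))$. Summing over $k\ge p$, we obtain
\[
r_p-\eta_p(\varepsilon)=\tilde r_p-\tilde\eta_p(\tilde\varepsilon)+\int_\Omega c_1(E^p).
\]
Let $\tilde\tau\to\infty$, with $V$ fixed. Then $\tilde r_p-\tilde\eta_p(\tilde\varepsilon)=\sum_i\omega(\tilde\sigma_i-p+1)+o(1)$, and $\tilde\sigma_i\to\beta_i$ by \eqref{match} and \eqref{sabbah}. Hence, for $\varepsilon\le a\le1-\varepsilon$,
\[
\#\{i\mid\sigma_i>p-a\}=r_p-\eta_p(\varepsilon)+\eta_p(a)=N_1(p-a).
\]
Together with \eqref{match}, this proves the theorem.
\end{proof}

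\section{The best constant at both ends}

For endomorphisms of a Hermitian space of dimension $\mu$, put $(A,B)=\frac1\mu\operatorname{Re}\tr AB^\dagger$ and $\|A\|_2^2=(A,A)$. For a vector of $\mathbb R^\mu$, $\|\cdot\|_2$ is the quadratic mean of its entries.

\begin{theorem}\label{sharp}
There is a constant $C=C(\ell)$ such that, if $T(\tau)>C$,
\begin{align*}
\|\lambda(\tau)-\alpha\|_2&\le\frac{\kappa_{\ell+1}}{T(\tau)-C}&&\text{on the first step,}\\
\|\lambda(\tau)-\beta\|_2&\le\frac{\kappa_\ell}{T(\tau)-C}&&\text{on the last step, if }\ell\ge1.
\end{align*}
Neither numerator can be lowered, even if $C$ is allowed to depend on $V$.
\end{theorem}

\begin{remark}
If $\ell=0$, then $W=0$ on the last step. Lemma~\ref{cluster}(2) then gives $|\lambda_i-\beta_i|\le Ke^{-|\tau|\Delta/50}$, where $\Delta$ is the least distance between two points of $\Sigma$.
\end{remark}

\subsection{Proof of the inequalities}
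Set $m=L$ on the first step and $m=\ell$ on the last one, and write $\kappa=\kappa_m$.

\subsubsection*{Step 1: the filtration by growth}
Let $\gamma$ be a real number which is not a limit eigenvalue at the end considered. Let $F_\gamma$ be the space of homogeneous sections $v$ such that $e^{-\gamma s}|v|$ is bounded near that end. Since $W$ is bounded there, $WF_\gamma\subset F_{\gamma-1}$ in each fibre. For $u=e^{-\gamma s}v$ we have
\[
(|u|^2)'=2\ip{(Q-\gamma)u}u,\qquad(|u|^2)''=4|(Q-\gamma)u|^2+2\ip{Q'u}u.
\]
As $Q'\to0$, the function $|u|^2$ is convex near the end.

Consider $s\to-\infty$. Convexity gives $Q\ge\gamma$ on $F_\gamma$, so $\dim F_\gamma\le\#\{\alpha_i>\gamma\}$. Conversely, if $v(s_n)$ lies in the positive spectral subspace of $Q(s_n)-\gamma$, then $|u|$ increases from $s_n$ up to a fixed $s_0$. A limit of these subspaces as $s_n\to-\infty$ lies in $F_\gamma$, so the dimensions are equal. The case $s\to+\infty$ is the same with the inequalities reversed.

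Let $\Gamma(s)$ be the selfadjoint endomorphism which splits the filtration $F$ orthogonally and acts by $a$ on the piece where $F$ jumps at $a$. Its eigenvalues are the limit eigenvalues. On each of its eigenspaces, the quadratic form of $Q-\Gamma$ is $\ge-o(1)$ at the first end and $\le o(1)$ at the second. Since $\tr(Q-\Gamma)\to0$, both $(Q,\Gamma)$ and $\|Q\|_2^2$ tend to $\|\Gamma\|_2^2$. Thus $Q-\Gamma\to0$.

\subsubsection*{Step 2: comparison of $Q-\Gamma$ with $W$}
Put $h=\|W\|_2^2$ and $\Psi=\|Q-\Gamma\|_2^2-2h$. For selfadjoint $A$ we have $([W,W^\dagger],A)=([A,W],W)$. It follows that
\[
\Psi'=-4([\Gamma,W]+W,W)-2(Q,\Gamma')+4(Z,Q-\Gamma).
\]
The orthogonal projection $\pi$ onto a space of homogeneous sections satisfies $\pi'=(1-\pi)Q\pi+\pi Q(1-\pi)$, so $(Q,\pi')\ge0$.

On the first step $F$ is decreasing, so $(Q,\Gamma')\ge0$. Also $W$ lowers the eigenvalues of $\Gamma$ by at most $1$, and $Z=0$. Hence $\Psi'\le0$. On the last step $F$ is increasing, so $(Q,\Gamma')\le0$, and $W$ lowers the eigenvalues of $\Gamma$ by at least $1$. Hence $\Psi'\ge-Ce^{-T}$. In both cases $\Psi\to0$ at the end, and therefore
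\begin{equation}\label{QGamma}
\|Q-\Gamma\|_2^2\le2h+Ce^{-T}.
\end{equation}

\subsubsection*{Step 3: the bound on $h$}
We may assume $W\ne0$. For large $T$, Lemmas~\ref{cluster} and~\ref{ness} give a constant $c\in(0,1/2]$, depending only on $\ell$, such that
\[
(\log h)''\ge\frac{2(Q',[W,W^\dagger])}h\ge\frac{4h}{\kappa^2}-\frac{Ce^{-2cT}}h.
\]
The first inequality comes from differentiating $(\log h)'=2+2([Q,W],W)/h$ and using Cauchy--Schwarz. With $g=\kappa/\sqrt{2h}$, this reads $-(\log g)''\ge g^{-2}-Ce^{-2cT}g^2$.

Put $t=T-T_0$ and $g_0=t-1+e^{-ct}$. For $t>0$ we have $0<g_0\le t$ and $-(\log g_0)''\le(1-ce^{-ct})/g_0^2$. So, wherever $g<g_0$,
\[
(\log(g_0/g))''\ge ce^{-ct}t^{-2}-Ce^{-2c(T_0+t)}t^2>0,
\]
provided $T_0$ is large in terms of $\ell$. The function $\log(g_0/g)$ tends to $-\infty$ as $t\to0$, and it is convex where it is positive. It is bounded above, by Lemma~\ref{cluster}(3). Hence it is never positive, and $2h\le\kappa^2/(T-T_0-1)^2$ for $T>T_0+1$.

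Insert this in \eqref{QGamma}, and absorb $Ce^{-T}$ by increasing $T_0$. The Hoffman--Wielandt inequality bounds the left-hand sides in the theorem by $\|Q-\Gamma\|_2$.\qed

\subsection{Optimality}\label{optimal}
Suppose that the limit eigenvalues are $a,a+1,\dots,a+m$, each with multiplicity $r$. Suppose also that the maps $W_k$ induced by $W$, from the graded piece of index $a+k$ to that of index $a+k-1$, are invertible for $1\le k\le m$. We show that $\limsup T\|\lambda-\lim\lambda\|_2\ge\kappa_m$.

Write the trace of $Q$ on the $(a+k)$-eigenspace of $\Gamma$ as $r(a+k+q_k)$. Then $(\log|\det W_k|)'=r(q_{k-1}-q_k)$. Let $\rho=(m/2-k)_{0\le k\le m}$, whose Euclidean norm satisfies $|\rho|^2=(m+1)\kappa_m^2$. The function
\[
\Phi=\sum_{k=1}^m\frac{k(m+1-k)}{2r}\log|\det W_k|
\]
satisfies $\Phi'=\rho\cdot q$. Since $W=O(1/T)$, it also satisfies $\Phi\le-|\rho|^2\log T+O(1)$. Hence $\limsup T|q|\ge|\rho|$. As $Q-\Gamma=O(1/T)$, the $r$ eigenvalues of $Q$ near $a+k$ have mean $a+k+q_k+O(T^{-2})$. The assertion follows.

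\subsubsection*{The first step}
Take the tame function $u_1+\dots+u_L+1/(u_1\cdots u_L)$. By \cite[Ex.~7.3]{S2}, its twistor structure is the transform of a variation occurring in the middle cohomology of its fibres, which have dimension $\ell$. Here $\mu=L+1$, and the $\alpha_i$ form an arithmetic progression with difference $1$ \cite{DS}. The critical points are nondegenerate and $\tr Q$ is constant, so each $\beta_i$ is the mean of the $\alpha_i$.

If some $W_k$ vanished, a proper nonzero $F_\gamma$ would be stable under $U$ for all $s$. Its orthogonal projection $\pi$ would then satisfy $(Q,\pi)'\ge2\|\pi U(1-\pi)\|_2^2\ge0$. So the mean of the $\alpha_i>\gamma$ would be at most the mean of all the $\alpha_i$, which is absurd. The criterion therefore applies with $m=L$ and $r=1$.

\subsubsection*{The last step}
Take the $\ell$th symmetric power of the Legendre variation, twisted by $(x(x-1))^{1/2}$. Its monodromy at $0$ and at $1$ is a single Jordan block with eigenvalue $-1$, so $\mu=2L$. Near $0$, let $e_\ell$ generate $F^\ell$ in the Deligne lattice with residue eigenvalue $-1/2$, and put $e_{k-1}=(x\partial_x+\frac12)e_k$. By Schmid's theorem, $e_0,\dots,e_\ell$ is a basis of this lattice adapted to the Hodge filtration. The elements $g_k=\partial_x^ke_k$ thus form a basis of the local Brieskorn lattice, adapted to the $V$-filtration, and
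\[
xg_k=g_{k-1}-(k-\tfrac12)\partial_x^{-1}g_k\qquad(k\ge1).
\]
The same holds at $1$. So the $\beta_i$ are the numbers $k-\frac12$, for $0\le k\le\ell$, each taken twice, and $W^\ell$ has rank $2$. Hence all the $W_k$ are invertible, and the criterion applies with $m=\ell$ and $r=2$. This completes the proof of Theorem~\ref{sharp}.\qed

\appendix
\section{A Schwarz lemma independent of the rank}\label{appA}

\begin{lemma}\label{schwarz}
Let $N$ be a holomorphic endomorphism of a Hermitian holomorphic bundle on $|\zeta|\le R$, with Chern connection $D$. Assume that $\|[D_{\bar\zeta},D_\zeta]-[N,N^\dagger]\|\le\epsilon$ and $\|N^m\|\le\eta^m$ everywhere. Then
\[
\|N(0)\|\le\max\bigl(m\sqrt{R^{-2}+\epsilon},\ \sqrt2\,\eta\bigr).
\]
\end{lemma}

\begin{proof}
Put $n_k=\|N^k\|$ and $y=R/(R^2-|\zeta|^2)$, so that $\partial_\zeta\partial_{\bar\zeta}\log y=y^2$. For $1\le k\le m$, let $\gamma_k^2=m^2-k(k-1)/2\ge m^2/2$. Let $b$ be the least number such that $n_k\le\gamma_1\cdots\gamma_k(by)^k$ on the disc for all these $k$. Then $\|N(0)\|\le mb/R$. We may assume $b>0$, so that equality holds for some $k$ at an interior point. If $k=m$, then $mb/R\le\sqrt2\,\eta$.

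Suppose $k<m$. At that point, take unit vectors $v,w$ with $N^kv=n_kw$ and $N^{\dagger k}w=n_kv$. Then
\[
|Nv|,|N^\dagger w|\ge n_k/n_{k-1}\ge\gamma_kby,\qquad|N^\dagger v|,|Nw|\le n_{k+1}/n_k\le\gamma_{k+1}by.
\]
Extend $v$ and $w^*=\ip\cdot w$ holomorphically, with zero covariant derivative at the point. The function $u=\log\bigl(|w^*(N^kv)|/(|v||w^*|)\bigr)$ is at most $\log n_k$, with equality at the point. So $u-k\log y$ has a local maximum there, and
\[
ky^2\ge\partial_\zeta\partial_{\bar\zeta}u\ge\tfrac12\bigl(|N^\dagger w|^2-|Nw|^2+|Nv|^2-|N^\dagger v|^2\bigr)-\epsilon\ge kb^2y^2-\epsilon.
\]
Hence $b^2\le1+\epsilon R^2$.
\end{proof}

\section{Almost nilpotent endomorphisms}

\begin{lemma}\label{ness}
For $m\ge1$ there are $C_m,c_m>0$ such that every endomorphism $W$ of a Hermitian space with $\|W\|\le1$ satisfies
\[
\|W\|_2^2\le\kappa_m\|[W,W^\dagger]\|_2+C_m\|W^{m+1}\|^{c_m}.
\]
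\end{lemma}

\begin{proof}
Suppose first that $W^{m+1}=0$; this is the case of \cite{Ne}. Split the monodromy filtration of $W$ orthogonally, and let $H$ act by $k/2$ in weight $k$. The Jordan blocks have size at most $m+1$, so $\|H\|_2\le\kappa_m$. As $W$ lowers weights by at least $2$, we get $\|W\|_2^2\le-([H,W],W)\le\kappa_m\|[W,W^\dagger]\|_2$.

In general, we may assume that $\eta=\|W^{m+1}\|^{1/(m+1)}$ is positive and small in terms of $m$. Put $n=m+2$ and $Y=\sum_{k=0}^m\eta^{-2k}W^{\dagger k}W^k$. Then $W^\dagger YW\le\eta^2Y$ and $1\le Y<\eta^{-2m-2/n}$. For $0\le j\le mn$, let $H_j$ be the spectral subspace where $\eta^{-2j/n}\le Y<\eta^{-2(j+1)/n}$. The block of $W$ from $H_j$ to $H_i$ has norm at most $\eta^{1+(i-j-1)/n}$.

Delete the blocks with $i\ge j-n+2$. This changes $W$ by at most $(mn+1)^2\eta^{1/n}$. What remains lowers $j$ by at least $n-1$. Its $(m+1)$st power vanishes, since $(m+1)(n-1)>mn$. Apply the first case to it.
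\end{proof}

\end{document}
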